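\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\LLT}{\mathrm{LLT}}
\newcommand{\Asc}{\mathsf{Asc}}
\newcommand{\asc}{\mathsf{asc}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Flow-up classes on twins of Hessenberg varieties]{Flow-up classes on the twin manifolds of Hessenberg varieties and unicellular LLT polynomials}
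\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The LLT version of the Shareshian-Wachs conjecture, now a theorem with several proofs, identifies a unicellular LLT polynomial with the graded character of the symmetric group on the cohomology of a twin manifold.
We give a short proof which uses only the GKM presentation and the Betti numbers of that one manifold.
Summing flow-up classes over a Young subgroup gives a basis of its invariants indexed by colorings, in which the degree of a coloring is its number of ascents.
\end{abstract}

\maketitle

\section{Introduction}

Among the symmetric functions of Lascoux, Leclerc and Thibon \cite{LLT}, the unicellular ones have an especially plain description. They are indexed by Hessenberg functions $h$, and $\LLT_h(q)$ counts all colorings of the indifference graph of $h$ by their ascents \cite{CM}.
The aim of this paper is to give a short proof that $\LLT_h(q)$ is the graded Frobenius characteristic of the cohomology of the twin manifold $Y_h$ (Theorem \ref{main}), by attaching a cohomology class to each coloring (Proposition \ref{sum}).

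\medskip

The model for this statement is the conjecture of Shareshian and Wachs \cite{SW}, settled by Brosnan-Chow \cite{BC} and Guay-Paquet \cite{GP}. It expresses Tymoczko's representation \cite{Tym} of $S_n$ on the cohomology of a regular semisimple Hessenberg variety $X_h$ in terms of proper colorings.
The twin $Y_h$ of $X_h$, studied by Ayzenberg and Buchstaber \cite{AB}, consists of the Hermitian matrices with a prescribed simple spectrum and a staircase shape determined by $h$.
Its cohomology also carries an action of $S_n$, and Masuda-Sato \cite{MS} and Precup-Sommers \cite{PS} showed that
\begin{equation}\label{goal}
\sum_{k\ge 0}\ch\big(H^{2k}(Y_h)\big)\,q^k=\LLT_h(q).
\end{equation}
An equivalent statement about the equivariant cohomology of $X_h$ goes back to \cite{GP} (cf.~\cite[\S1.4]{GP2}), where the argument is organized by a Hopf algebra of Dyck paths.

The proof in \cite{MS} depends on the Shareshian-Wachs conjecture, and the one in \cite{PS} on perverse sheaves.
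Kiem and Lee \cite{KL} gave a direct proof, in which a blowup of a twin manifold yields a three-term recursion in $h$ called the \emph{modular law}.
Algebraic proofs of this law were then found by Horiguchi-Masuda-Sato \cite{HMS} and Guay-Paquet \cite{GP2}.
To pass from the modular law to \eqref{goal}, one must also check multiplicativity, compute the case of complete graphs, know the same three facts for $\LLT_h$, and apply a uniqueness theorem of Abreu and Nigro \cite{AN, AN2}.

\medskip

In this paper $h$ stays fixed and we compare the coefficients of a monomial $x^\mu$ in \eqref{goal}.
On the left, the coefficient is the Poincar\'e polynomial of the invariants of the Young subgroup $S_\mu$. In equivariant cohomology, these invariants are functions on the set of colorings of content $\mu$.
The proof has two steps.
\begin{enumerate}
\item The two coefficients of $x^\mu$ agree if and only if every coloring of content $\mu$ has a \emph{flow-up class} (Lemmas \ref{hilb} and \ref{criterion}).
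\item The sum over $S_\mu$ of a flow-up class of a suitable permutation is a positive multiple of a flow-up class of a given coloring (Proposition \ref{sum}).
\end{enumerate}
Thus \eqref{goal} follows from its coefficient of $x_1\cdots x_n$. That coefficient is the known formula for the Betti numbers of $Y_h$, which does not involve the $S_n$-action and whose short proof we include.

The approach through Young subgroup invariants is that of \cite{BC}, and step (1) is a standard argument in GKM theory (cf.~\cite{GZ}).
The closest earlier work is \cite{GP}, to which we owe the idea of using flow-up classes along the cosets of a Young subgroup. Step (2) takes the place of the recursive decomposition and the Hopf algebra used there. See Remark \ref{compare} for a comparison.

\medskip

The paper is organized as follows.
In \S\ref{S2}, we define unicellular LLT polynomials and a partial order on colorings.
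In \S\ref{S3}, we recall the cohomology of twin manifolds from \cite{AB}.
In \S\ref{S4}, we carry out the two steps above, and in \S\ref{S5}, we deduce \eqref{goal} and recover the modular law from it.

\medskip

Cohomology is taken over $\Q$, and a class in $H^{2k}$ is said to have degree $k$.
For a graded vector space $V$, we write $\Hilb(V)=\sum_k (\dim V_k)\,q^k$.

\section{Colorings and unicellular LLT polynomials}\label{S2}

In this section, we fix the combinatorial notation and compare colorings with permutations.

\subsection{Definitions}
Let $[n]=\{1,\dots,n\}$ and $\N=\{1,2,\dots\}$.
Fix a \emph{Hessenberg function}, that is, a nondecreasing map $h:[n]\to[n]$ with $h(i)\ge i$ for every $i$.
Its \emph{indifference graph} $\Gamma_h$ has vertex set $[n]$ and edge set
\[\E=\{(i,j): i<j\le h(i)\}.\]

\begin{definition}\cite{CM}
A \emph{coloring} is any map $\gamma:[n]\to\N$. Let
\[\Asc(\gamma)=\{(i,j)\in \E:\gamma(i)<\gamma(j)\},\qquad \asc(\gamma)=|\Asc(\gamma)|.\]
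The \emph{unicellular LLT polynomial} of $h$ is
\[\LLT_h(q)=\sum_{\gamma:[n]\to\N}q^{\asc(\gamma)}x_{\gamma(1)}\cdots x_{\gamma(n)}.\]
\end{definition}

Throughout, $\mu=(\mu_1,\mu_2,\dots)$ is a sequence of nonnegative integers with sum $n$.
Let $C_\mu$ be the set of colorings of \emph{content} $\mu$, meaning that each color $c$ is used $\mu_c$ times.
The coefficient of $x^\mu=\prod_c x_c^{\mu_c}$ in $\LLT_h(q)$ is
\begin{equation}\label{Lmu}
L_\mu(q):=\sum_{\gamma\in C_\mu}q^{\asc(\gamma)}.
\end{equation}
Permutations are colorings too: $C_{(1^n)}=S_n$.

\subsection{A partial order on colorings}
Let $s_{ij}$ be the transposition of $i$ and $j$, so that $\gamma s_{ij}$ is $\gamma$ with the colors of $i$ and $j$ exchanged.

\begin{definition}
Draw an arrow $\gamma\to\gamma s_{ij}$ for each $(i,j)\in\Asc(\gamma)$.
We write $\gamma\succeq\delta$ if a chain of arrows, possibly empty, leads from $\gamma$ to $\delta$.
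\end{definition}

Every arrow strictly lowers $\sum_i i\,\gamma(i)$, so $\succeq$ is a partial order on each $C_\mu$.

Let $\kappa$ be the nondecreasing element of $C_\mu$, and let $S_\mu=\{u\in S_n:\kappa u=\kappa\}$ be the Young subgroup.
The map
\begin{equation}\label{bar}
S_n\longrightarrow C_\mu,\qquad v\mapsto \bar v:=\kappa v
\end{equation}
is onto, its fibers are the cosets $S_\mu v$, and it commutes with right multiplication by each $s_{ij}$.

\begin{lemma}\label{lift}~
\begin{enumerate}
\item If $v\succeq w$ in $S_n$, then $\bar v\succeq\bar w$.
\item For each $\gamma\in C_\mu$, there is $w\in S_n$ with $\bar w=\gamma$ and $\Asc(w)=\Asc(\gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $(i,j)\in\Asc(v)$, then $\bar v(i)\le\bar v(j)$. So either $\bar v=\bar vs_{ij}$ or $\bar v\to\bar vs_{ij}$.

(2) Let $w$ restrict to the decreasing bijection $\gamma^{-1}(c)\to\kappa^{-1}(c)$ for each color $c$.
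For $i<j$, we then have $w(i)<w(j)$ exactly when $\gamma(i)<\gamma(j)$.
\end{proof}

\section{Cohomology of twin manifolds}\label{S3}

In this section, we recall the Betti numbers of $Y_h$ and the definition of the $S_n$-action on its cohomology. None of this material is new.

\subsection{Twin manifolds and their Betti numbers}
Fix real numbers $\lambda_1>\dots>\lambda_n$, and let $Y$ be the manifold of Hermitian matrices with these eigenvalues.
Let $\cH_h$ be the vector space of Hermitian matrices $y$ such that $y_{ij}=0$ for $i>h(j)$.
The \emph{twin manifold} is
\[Y_h=Y\cap\cH_h.\]
It is a compact smooth submanifold of $Y$ by \cite[Theorem 3.5]{AB}.
The diagonal torus $T=U(1)^n$ acts on it by conjugation, and the fixed points are the matrices $y_w=\diag(\lambda_{w(1)},\dots,\lambda_{w(n)})$ for $w\in S_n$.

The following is the counterpart for $Y_h$ of a formula of De Mari, Procesi and Shayman \cite{DMPS} for $X_h$. For completeness we recall its proof by the Toda flow.

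\begin{proposition}\cite[\S4]{AB}\label{betti}
The odd cohomology of $Y_h$ vanishes, and
\[\sum_{k\ge0}\dim H^{2k}(Y_h)\,q^k=\sum_{w\in S_n}q^{\asc(w)}.\]
\end{proposition}
\begin{proof}
It suffices to show that $\phi(y)=-\sum_i i\,y_{ii}$ is a Morse function on $Y_h$ whose critical points are the $y_w$, with indices $2\,\asc(w)$.

Split $y=y_-+y_0+y_+$ into its strictly lower, diagonal and strictly upper parts, and consider the vector field
\[\xi(y)=[y,\,y_+-y_-]=[y,\,2y_++y_0]\]
on the space of Hermitian matrices.
It is tangent to $Y$ since $y_+-y_-$ is skew-Hermitian.
It is tangent to $\cH_h$ since, $h$ being nondecreasing, multiplication by an upper triangular matrix on either side preserves the vanishing of the entries with $i>h(j)$.
So its flow preserves $Y_h$.
From $\xi(y)_{ii}=2\sum_{j<i}|y_{ij}|^2-2\sum_{j>i}|y_{ij}|^2$ we get $d\phi(\xi)=-2\sum_{i<j}(j-i)|y_{ij}|^2$. Hence all critical points are diagonal.

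The tangent space of $Y$ at $y_w$ consists of the Hermitian matrices with zero diagonal. So the $y_{ij}$ with $i<j$ are local coordinates on $Y$, and those with $(i,j)\in\E$ are local coordinates on $Y_h$.
Up to terms of order three, the equation $\det(y-\lambda_{w(i)}I)=0$ gives
$y_{ii}=\lambda_{w(i)}+\sum_{j\ne i}|y_{ij}|^2/(\lambda_{w(j)}-\lambda_{w(i)})$, and therefore
\[\phi(y)=\phi(y_w)+\sum_{(i,j)\in\E}\frac{j-i}{\lambda_{w(j)}-\lambda_{w(i)}}\,|y_{ij}|^2.\]
The coefficient of $|y_{ij}|^2$ is nonzero, and it is negative exactly when $w(i)<w(j)$.
\end{proof}

\subsection{Equivariant cohomology and the $S_n$-action}
Let $R=H^*_T(\mathrm{pt})=\Q[t_1,\dots,t_n]$ with $\deg t_i=1$, and let $\fm=(t_1,\dots,t_n)$.
For each $\mu$, define a graded $R$-module
\begin{equation}\label{Mmu}
M_\mu=\left\{f:C_\mu\to R\ \middle|\
\begin{array}{l} t_i-t_j\text{ divides } f(\gamma)-f(\gamma s_{ij})\\ \text{for all }\gamma\in C_\mu\text{ and }(i,j)\in\E\end{array}\right\}.
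\end{equation}
We write $M=M_{(1^n)}$. Its elements are functions on $S_n$.
The theory of Goresky, Kottwitz and MacPherson \cite{GKM} gives the following presentation, through which the $S_n$-action is defined.

\begin{theorem}\cite[Remark 3.7, Proposition 5.3]{AB}\label{gkm}
Restriction to the fixed points identifies $H^*_T(Y_h)$ with $M$. This is a free graded $R$-module, and $H^*(Y_h)\cong M/\fm M$.
\end{theorem}

\begin{definition}\cite{AB, MS}
The \emph{dagger action} of $u\in S_n$ on $M$ is given by $(uf)(v)=f(u^{-1}v)$.
It is $R$-linear, so it descends to $H^*(Y_h)$. With $\ch$ denoting the Frobenius characteristic, we put
\[\cP(h)=\sum_{k\ge0}\ch\big(H^{2k}(Y_h)\big)\,q^k.\]
\end{definition}

For a representation $V$ of $S_n$, the coefficient of $x^\mu$ in $\ch(V)$ is $\dim V^{S_\mu}$.
This follows from Frobenius reciprocity, because the characteristics of the representations $\Ind_{S_\mu}^{S_n}\Q$ form the basis dual to the monomial symmetric functions \cite[I.4, I.7]{Mac}.
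So the coefficient of $x^\mu$ in $\cP(h)$ is
\begin{equation}\label{Pmu}
P_\mu(q):=\sum_{k\ge0}\dim H^{2k}(Y_h)^{S_\mu}\,q^k.
\end{equation}

\begin{lemma}\label{hilb}
We have $\Hilb(M_\mu)=P_\mu(q)/(1-q)^n$.
\end{lemma}
\begin{proof}
Pullback along \eqref{bar} identifies $M_\mu$ with $M^{S_\mu}$.
Choose a graded $S_n$-stable complement $V\cong H^*(Y_h)$ of $\fm M$ in $M$.
As $M$ is free, multiplication $R\otimes V\to M$ is an isomorphism.
As the action is $R$-linear, $M^{S_\mu}\cong R\otimes V^{S_\mu}$.
\end{proof}

\section{Flow-up classes}\label{S4}

In this section, we express the equality $P_\mu=L_\mu$ as the existence of certain elements of $M_\mu$, and we construct these from elements of $M$.

\subsection{A numerical criterion}
For a coloring $\gamma$, let
\[\Delta_\gamma=\prod_{(i,j)\in\Asc(\gamma)}(t_i-t_j).\]
This polynomial has degree $\asc(\gamma)$, and its linear factors are pairwise coprime.

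\begin{definition}
A \emph{flow-up class} of $\gamma\in C_\mu$ is a homogeneous element $f\in M_\mu$ such that $f(\gamma)=\Delta_\gamma$, and $f(\delta)=0$ unless $\delta\succeq\gamma$.
\end{definition}

\begin{lemma}\label{criterion}
The equality $\Hilb(M_\mu)=L_\mu(q)/(1-q)^n$ holds if and only if every $\gamma\in C_\mu$ has a flow-up class.
\end{lemma}
\begin{proof}
List $C_\mu$ as $\gamma_1,\dots,\gamma_N$ in any way such that $\gamma_k\prec\gamma_l$ implies $k<l$.
Let $F_k\subset M_\mu$ consist of the elements vanishing at $\gamma_1,\dots,\gamma_{k-1}$, so that $F_1=M_\mu$ and $F_{N+1}=0$.
If $f\in F_k$ and $(i,j)\in\Asc(\gamma_k)$, then $f(\gamma_ks_{ij})=0$, and so $t_i-t_j$ divides $f(\gamma_k)$.
Evaluation at $\gamma_k$ therefore gives graded injections
\begin{equation}\label{inj}
F_k/F_{k+1}\hookrightarrow\Delta_{\gamma_k}R,\qquad 1\le k\le N.
\end{equation}
The Hilbert series of the sources add up to $\Hilb(M_\mu)$, and those of the targets add up to $L_\mu(q)/(1-q)^n$.
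So, whichever list we use, the equality holds if and only if all the maps \eqref{inj} are onto.

A flow-up class of $\gamma_k$ lies in $F_k$ and maps to $\Delta_{\gamma_k}$. This proves the ``if'' part.
For the converse, given $\gamma$, choose a list in which the set $\{\delta:\delta\succeq\gamma\}$ comes last.
Its first member is $\gamma=\gamma_k$ for some $k$, and a homogeneous preimage of $\Delta_\gamma$ in $F_k$ is a flow-up class of $\gamma$.
\end{proof}

\subsection{Summation over a Young subgroup}
The following is the main step.

\begin{proposition}\label{sum}
If every permutation has a flow-up class, then so does every coloring.
\end{proposition}
\begin{proof}
Let $\gamma\in C_\mu$. Choose $w$ as in Lemma \ref{lift} (2), and let $f\in M$ be a flow-up class of $w$.
Then $f(w)=\Delta_\gamma$ and $\deg f=\asc(\gamma)$. By Lemma \ref{lift} (1),
\begin{equation}\label{supp}
f(v)=0\quad\text{unless}\quad\bar v\succeq\gamma.
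\end{equation}
Define $g:C_\mu\to R$ by
\[g(\delta)=\sum_{\bar v=\delta}f(v).\]
Its pullback to $S_n$ is $\sum_{u\in S_\mu}uf$, so $g$ is a homogeneous element of $M_\mu$.
By \eqref{supp}, $g(\delta)=0$ unless $\delta\succeq\gamma$. It remains to compute $g(\gamma)$.

Let $\bar v=\gamma$. For $(i,j)\in\Asc(\gamma)$, the permutation $vs_{ij}$ maps to $\gamma s_{ij}\prec\gamma$. So $f(vs_{ij})=0$ by \eqref{supp}, and $t_i-t_j$ divides $f(v)$.
Comparing degrees, we find that
\[f(v)=c_v\Delta_\gamma\qquad\text{for some } c_v\in\Q.\]
Here $c_w=1$, and $c_v=0$ unless $v\succeq w$.

Suppose that $v\succeq w$, and take a chain of arrows from $v$ to $w$.
Both ends map to $\gamma$, so all its members do, by Lemma \ref{lift} (1).
Hence for an arrow $u\to us_{ij}$ of the chain we have $\gamma(i)=\gamma(j)$, and $t_i-t_j$ does not divide $\Delta_\gamma$.
But it divides $f(u)-f(us_{ij})=(c_u-c_{us_{ij}})\Delta_\gamma$, which forces $c_u=c_{us_{ij}}$.
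It follows that $c_v=c_w=1$.

Thus $g(\gamma)=m\Delta_\gamma$ for an integer $m\ge1$, and $g/m$ is a flow-up class of $\gamma$.
\end{proof}

\begin{example}
Let $h=(2,3,3)$ and $\mu=(2,1)$. Writing colorings as words, the arrows in $C_\mu$ are $112\to121\to211$.
The construction may be carried out as follows.
\[
\begin{array}{c|c|l|c}
\gamma & w & \text{nonzero values of } f & (g(112),\,g(121),\,g(211))\\ \hline
112 & 213 & t_2-t_3\text{ at } 213,\ 123 & (2(t_2-t_3),\,0,\,0)\\
121 & 231 & t_1-t_2\text{ at } 231,\ 213 & (t_1-t_2,\,t_1-t_2,\,0)\\
211 & 321 & 1\text{ everywhere} & (2,\,2,\,2)
\end{array}
\]
The three classes $g$ account for the coefficient $1+2q$ of $x_1^2x_2$ in $\LLT_h(q)$.
\end{example}

\section{Unicellular LLT polynomials from twin manifolds}\label{S5}

In this section, we assemble the proof of \eqref{goal}, compare it with the earlier ones, and deduce the modular law.

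\subsection{The main theorem}

\begin{theorem}\label{main}\cite{MS, PS}, \cite[Theorem 5.4]{KL}
For every Hessenberg function $h$, we have
\[\cP(h)=\LLT_h(q).\]
\end{theorem}
\begin{proof}
By \eqref{Lmu} and \eqref{Pmu}, we must show that $P_\mu=L_\mu$ for all $\mu$.
By Lemmas \ref{hilb} and \ref{criterion}, this equality holds for a given $\mu$ if and only if every element of $C_\mu$ has a flow-up class.
It holds for $\mu=(1^n)$ by Proposition \ref{betti}, and hence for all $\mu$ by Proposition \ref{sum}.
\end{proof}

\begin{remark}
We now know that the maps \eqref{inj} are isomorphisms, so any choice of one flow-up class for each $\gamma\in C_\mu$ is an $R$-basis of $M_\mu$.
Reducing modulo $\fm$, we get a basis of $H^{2k}(Y_h)^{S_\mu}$ indexed by the colorings of content $\mu$ with $k$ ascents.
The symmetry of $\LLT_h(q)$ in $x_1,x_2,\dots$ was not assumed, so it follows as well.
\end{remark}

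\begin{remark}\label{compare}
The results of \cite{AB} used above are also the starting point of \cite{KL} and \cite{HMS}: Theorem \ref{gkm} is needed to define $\cP(h)$, and the index count in Proposition \ref{betti} is how the vanishing of odd cohomology is proved in \cite{AB}.
The rest of those proofs, namely the modular law, multiplicativity and the complete graph case on both sides together with the uniqueness theorem, is replaced here by Lemmas \ref{lift}, \ref{hilb} and \ref{criterion} and Proposition \ref{sum}.

In \cite{GP}, the restriction of the equivariant cohomology to a Young subgroup is decomposed into pieces indexed by colorings, and each piece is identified in terms of the Hessenberg varieties of the color classes.
Together with a product formula, this shows that the character is a morphism of Hopf algebras, which is then recognized by the universal property of quasisymmetric functions.
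Our argument may be seen as a shortcut through that one. For the dagger action, each coloring contributes a single generator to the invariants, and Proposition \ref{sum} produces it without identifying the pieces or introducing any other Hessenberg function.
Orbit sums of Bia{\l}ynicki-Birula classes have also been used, for the dot action, in \cite{CHL}.
\end{remark}

\subsection{The modular law}
On the way to Theorem \ref{main}, Kiem and Lee prove a generalized modular law \cite[Theorem 5.3]{KL}.
It played no role above, and we close by deriving it as a consequence. We do not recover their description of twin manifolds by blowups.

Let $B\subset[n]$ be a set of $r+1$ consecutive integers, let $p\in[n]\setminus B$, and let $b$ be the element of $B$ nearest to $p$.
Consider Hessenberg functions $h_-,h,h_+$ with the following properties.
\begin{enumerate}
\item In $\Gamma_{h_-}$, the vertices of $B$ are pairwise adjacent, have the same neighbors outside $B$, and are not adjacent to $p$.
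\item $\Gamma_h$ is obtained from $\Gamma_{h_-}$ by joining $p$ to $b$, and $\Gamma_{h_+}$ by joining $p$ to every vertex of $B$.
\end{enumerate}
This covers all the triples of \cite[Definition 4.1]{KL}. In the notation there, take $B=\{j,\dots,j+r\}$ and $p=j_0$ for type (1), and $B=\{j-r+1,\dots,j+1\}$ and $p=h(j+1)$ for type (2).
Write $[m]_q=1+q+\dots+q^{m-1}$ and $[m]_q!=[1]_q\cdots[m]_q$.

\begin{corollary}
For such a triple, $[r+1]_q\,\cP(h)=\cP(h_+)+q[r]_q\,\cP(h_-)$.
\end{corollary}
\begin{proof}
By Theorem \ref{main}, we may replace $\cP$ by $\LLT$. We treat the case $p<b$. The other case is the same with the orders of the vertices and of the colors both reversed.

Fix the colors outside $B$ and the multiset of colors on $B$.
This fixes the monomial in $x$ and the number of ascents along those edges of $\Gamma_{h_-}$ which do not lie inside $B$, so we drop the corresponding common factor.
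Let $m_1,m_2,\dots$ be the multiplicities of the colors on $B$, starting from the largest color, and let $m$ be the number of vertices of $B$ whose color exceeds that of $p$.

Counting the arrangements of the colors on $B$ by their ascents inside $B$ gives
$Q=[r+1]_q!/\prod_a[m_a]_q!$ by \cite[Proposition 1.7.1]{Sta}.
By the same formula for $B\setminus\{b\}$, the arrangements in which $b$ has the $a$-th largest color contribute $q^{m_1+\dots+m_{a-1}}[m_a]_q\,Q/[r+1]_q$.
So those in which the color of $b$ exceeds that of $p$ contribute $[m]_q\,Q/[r+1]_q$.
The contributions to $\LLT_{h_-}$, $\LLT_h$ and $\LLT_{h_+}$ are therefore
\[Q,\qquad \Big(1+\frac{q^m-1}{[r+1]_q}\Big)Q\qquad\text{and}\qquad q^mQ\]
respectively, and the assertion follows from $[r+1]_q+q^m-1=q^m+q[r]_q$.
\end{proof}

\end{document}
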